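\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\Grpd}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LIN}{\mathbf{LIN}}
\newcommand{\PrL}{\mathbf{Pr}^{\mathrm L}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}{\bfseries #1}}{\end{numbered}}

\title[Coassociativity by restriction]{Decomposition spaces and incidence
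coalgebras: coassociativity by restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  G\'alvez-Carrillo, Kock and Tonks proved that every decomposition space has an
  incidence coalgebra with coefficients in $\infty$-groupoids, coassociative and
  counital up to coherent homotopy.  We give a short proof.  We write down the
  bar construction of the dual convolution algebra as a strictly simplicial
  $\infty$-category, all of whose structure maps are restrictions of presheaves.
  No coherence data has to be constructed.  What remains is the Segal condition,
  which follows from two elementary adjunctions and a pasting of pullbacks.  The
  proof needs neither an auxiliary monoidal category nor an $\infty$-category of
  spans.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

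For any simplicial space $X$, pulling back and pushing forward along the spans
\begin{equation}\label{eq:spans}
  X_1 \xleftarrow{\;d_1\;} X_2 \xrightarrow{(d_2,d_0)} X_1\times X_1 ,
  \qquad\qquad
  X_1 \xleftarrow{\;s_0\;} X_0 \longrightarrow 1
\end{equation}
gives a comultiplication and a counit on $\Grpd_{/X_1}$, the $\infty$-category of
spaces over $X_1$.  The main theorem of G\'alvez-Carrillo, Kock and
Tonks~\cite[Theorem~7.4]{GKT} asserts that these belong to a homotopy coherent
coalgebra structure when $X$ is a decomposition space.  A single equivalence
expressing coassociativity is easy to find, and the difficulty lies in the higher
coherences.  In this note we prove the theorem by a construction in which they
all come from the associativity of composition of monotone maps.

The construction is easiest to see in an example.

\begin{para}{Running example: the coalgebra of graphs.}\label{ex:intro}
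  (Continued in \ref{ex:graphs}.)  Schmitt's coalgebra~\cite{Schmitt}
  comultiplies a graph by splitting its vertex set in two in all possible ways.
  It comes from the decomposition space $\mathbf G$ in which $\mathbf G_k$ is the
  groupoid of finite graphs with vertices distributed among $k$ numbered blocks
  \cite[\S10]{GKT}.  Think of a groupoid $F$ over $\mathbf G_1$ as a kind of
  structure on graphs, such as a perfect matching.  Given $F_1,\dots,F_n$, a
  structure of the convolution product $F_1*\dots*F_n$ is a colouring of the
  vertices by $1,\dots,n$, with an $F_j$-structure on the subgraph of colour $j$
  for each $j$.

  The colouring can also be chosen in two stages: first fix a coarser partition,
  in which consecutive colours are grouped into blocks, and then treat each block
  separately.  The possible groupings are indexed by the simplices of
  $\Delta[n]$.  We shall keep all of them at once, as a presheaf on the category
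  of these simplices.
\end{para}

\subsection*{Background and motivation}

The proof in \cite[\S\S6--7]{GKT} introduces a twisted arrow category of the
category of finite ordinals, with a factorisation system and a monoidal
structure.  It identifies simplicial spaces with monoidal functors on this
category, translates the decomposition-space axiom across the identification,
and concludes with a uniqueness statement for certain `reasonable' spans.  As
the authors point out in their \S1, the monoidal $\infty$-categories involved are
treated informally.

Later proofs work in a category of spans.  Penney~\cite{Penney} obtains a lax
algebra in an $(\infty,2)$-category of spans from any simplicial object, and
determines when it is strong.  Stern~\cite{Stern} identifies algebras in spans
with decomposition spaces, and G\"odicke~\cite{Godicke} extends this to morphisms
and bimodules; see \cite{GHS} for the current state of the machinery.  These
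results say more than the theorem considered here.  As a route to it, however,
they require the construction of a monoidal $\infty$-category of spans, of a
coherent algebra in it, and of a monoidal functor from spans to linear functors,
which is a coherence theorem for Beck--Chevalley equivalences.  The proof below
does without all three.

\subsection*{The idea of the proof}

A monoidal structure on an $\infty$-category $\CC$ is a simplicial
$\infty$-category $\MM$ with $\MM_1\simeq\CC$ whose Segal maps
$\MM_n\to\MM_1^{\,n}$ are equivalences.  If one takes $\MM_n$ to be $\CC^n$, the
Segal condition is trivial and functoriality in $[n]$ is hard.  We reverse the
situation, taking $\MM_n$ to consist of presheaves on $\simp_{/[n]}$ equipped
with a map to $X$.  Functoriality is then just restriction.  We impose two
conditions on these presheaves, both visibly stable under restriction, and show
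that a presheaf satisfying them is freely determined by its values on the $n$
principal edges.  This gives the convolution algebra, and the coalgebra is its
linear dual.

\subsection*{Related work}

The closest antecedent is the Hall monoidal $\infty$-category of Dyckerhoff and
Kapranov~\cite[Ch.~9]{DK}, who discovered decomposition spaces independently
under the name unital $2$-Segal spaces.  For contractible $X_0$ they construct
the same convolution product on $\Grpd_{/X_1}$, by model-categorical methods.  So
the plan of building this monoidal $\infty$-category directly is theirs.
Recording iterated pullbacks on the poset of intervals of $[n]$ is also standard
\cite{DK,Haugseng}.  Our contribution is to index by \emph{all} simplices of
$\Delta[n]$.  The diagram defined by $X$ on intervals is only laxly natural in
$[n]$, whereas the one on simplices is strictly natural, and this is what makes
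the coherence automatic.

Adding redundant data to obtain strict functoriality is the device behind
Waldhausen's $S_\bullet$-construction~\cite{Waldhausen}; compare
\cite[\S1.2.2]{HA}, where the redundancy is likewise removed by Kan extensions.
Our two conditions are instances of the known notions of culf and ikeo map (see
\ref{rem:culf}).  The first step of Proposition~\ref{prop:segal} is the easy case,
over $\Delta[n]$, of the description of culf maps by Kock--Spivak~\cite{KS} and
Hackney--Kock~\cite{HK}.  Lemma~\ref{lem:inert} is akin to the fact that the free
decomposition space on the nondegenerate simplices of a complete decomposition
space maps to it by an ikeo map~\cite{HKS}.  Lemma~\ref{lem:product} is contained
in \cite[Proposition~6.9]{GKT}.  We prove all of these statements from scratch:
no result about decomposition spaces is assumed.

\subsection*{Outline, section by section}

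Section~\ref{sec:prelim} collects general facts about slices and linear functors,
and Section~\ref{sec:decomp} recalls the definition of decomposition space.  In
Section~\ref{sec:decor} we define the simplicial $\infty$-category $\MM$.  In
Section~\ref{sec:proof} we check the Segal condition and arrive at the result:

\medskip\noindent
{\bf Theorem~\ref{thm:main}.} {\em If $X$ is a decomposition space, the spans
\eqref{eq:spans} define the comultiplication and counit of a strong homotopy
comonoid structure on $\Grpd_{/X_1}$ in $\LIN$.}

\section{Preliminaries on slices and linear functors}\label{sec:prelim}

\begin{para}{Conventions.}
  Our $\infty$-categories are quasi-categories~\cite{HTT}.  We write $\Grpd$ for
  the $\infty$-category of spaces, and $\PP(K)=\Fun(K\op,\Grpd)$.  We use freely
  the pasting law: given two adjacent squares of which the right-hand one is a
  pullback, the left-hand one is a pullback if and only if the composite is.
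\end{para}

\begin{lemma}\label{lem:slice}
  Let $U:\CC\to\DD$ be a pullback-preserving functor between $\infty$-categories
  with pullbacks, and let $x\in\CC$.  In each of the following cases,
  $U:\CC_{/x}\to\DD_{/Ux}$ restricts to an equivalence from the indicated full
  subcategory to $\DD_{/Ux}$.
  \begin{enumerate}
    \item $U$ has a fully faithful left adjoint $L$: take those $a\to x$ for
    which the counit $LUa\to a$ is invertible.
    \item $U$ has a fully faithful right adjoint $R$: take those $a\to x$ for
    which $a\to x\times_{RUx}RUa$ is invertible.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Mapping spaces in a slice are fibres of mapping spaces.  Hence the sliced
  functor has in case (1) the left adjoint $b\mapsto Lb$, with invertible unit
  $b\simeq ULb$, and in case (2) the right adjoint $b\mapsto x\times_{RUx}Rb$,
  with invertible counit $U(x\times_{RUx}Rb)\simeq Ux\times_{Ux}b\simeq b$.  So
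  these adjoints are fully faithful, and their essential images consist of the
  objects at which the counit, respectively the unit, is invertible.
\end{proof}

\begin{para}{Linear functors.}\label{LIN}
  Let $\PrL$ be the closed symmetric monoidal $\infty$-category of presentable
  $\infty$-categories and colimit-preserving (or \emph{linear}) functors.  Its
  tensor product classifies functors that are linear in each variable, and its
  unit is $\Grpd$ \cite[\S4.8.1]{HA}.  The slices
  $\Grpd_{/I}\simeq\Fun(I,\Grpd)$, for $I$ a space, span the full symmetric
  monoidal subcategory $\LIN$, in which the cartesian product
  $\Grpd_{/I}\times\Grpd_{/J}\to\Grpd_{/I\times J}$ is the universal bilinear
  functor~\cite[\S2]{HLA}.  A map $f:J\to I$ gives adjoint linear functors
  $f_!\dashv f^*$, namely postcomposition and pullback.  The functor defined by a
  span $I\xleftarrow{p}M\xrightarrow{q}J$ is $q_!p^*$.
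\end{para}

\begin{para}{Monoids and comonoids.}\label{monoids}
  A \emph{strong homotopy monoid} in $\LIN$ is an associative algebra in the
  sense of \cite[\S4.1]{HA}, and a \emph{strong homotopy comonoid} is one in
  $\LIN\op$.  We use the usual simplicial description of the former
  \cite[2.4.2.5, 4.1.2.10, \S4.8.1]{HA}.  A monoid structure on $\CC\in\LIN$
  amounts to a simplicial $\infty$-category $\MM$ with $\MM_1\simeq\CC$, such
  that for all $n\geq0$ the Segal map $\MM_n\to\MM_1^{\,n}$ is an equivalence and
  the $n$-ary product
  \[
    \CC^n\simeq\MM_n\longrightarrow\MM_1\simeq\CC ,
  \]
  induced by the edge from $0$ to $n$, is linear in each variable.
\end{para}

\begin{para}{Linear duality.}\label{duality}
  In any symmetric monoidal $\infty$-category, taking duals is a symmetric
  monoidal equivalence between the full subcategory of dualisable objects and its
  opposite (\cite[Proposition~3.2.4]{Ell}; see also \cite[\S3]{BP}).  Each
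  $\Grpd_{/I}$ is dualisable, by means of the diagonal spans
  $1\leftarrow I\to I\times I$ and $I\times I\leftarrow I\to1$.  Its dual
  $\Fun^{\mathrm L}(\Grpd_{/I},\Grpd)$ is identified with
  $\Fun(I,\Grpd)\simeq\Grpd_{/I}$ by evaluating functionals at the points
  $1\to I$.  This identification respects tensor products, since
  $(u\otimes v)(i,j)\simeq u(i)\times v(j)$.

  The dual of $f_!$ is $f^*$, because $f_!$ sends the point $j$ to the point
  $f(j)$.  Precomposition reverses the adjunction $f_!\dashv f^*$, so the dual of
  $f^*$ is left adjoint to $f^*$, and is therefore $f_!$.  Thus duality
  transposes spans.  In particular, it turns a monoid structure on $\Grpd_{/I}$
  with $n$-ary products $I^n\leftarrow M_n\to I$ into a comonoid structure with
  $n$-ary comultiplications $I\leftarrow M_n\to I^n$.
\end{para}

\section{Simplicial preliminaries and decomposition spaces}\label{sec:decomp}

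\begin{para}{Active and inert maps.}
  A map in the simplex category $\simp$ is \emph{active} if it preserves the
  first and last elements, and \emph{inert} if it is the inclusion of an
  interval.  Any $\alpha:[k]\to[n]$ is uniquely an active map followed by an
  inert one, the latter being the inclusion of $[\alpha(0),\alpha(k)]$.  The
  inert maps $[1]\to[k]$ are the \emph{principal edges} $\rho_1,\dots,\rho_k$,
  and the only active one is the \emph{long edge} $\lambda$.  For a simplicial
  space $X$ they give a span
  \begin{equation}\label{eq:kspan}
    X_1\xleftarrow{\;\ell_k\;}X_k\xrightarrow{\;p_k\;}X_1^k ,
  \end{equation}
  and the cases $k=2$ and $k=0$ are the spans \eqref{eq:spans}.

  Write $[m]\vee[n]=[m+n]$ for the result of joining two ordinals end to end, an
  operation functorial in active maps.  The pushout of an active map
  $g:[n]\to[m]$ along the inert map $[n]\to[a]\vee[n]\vee[b]$ is
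  $\id\vee g\vee\id$.  Indeed, a map out of $[a]\vee[m]\vee[b]$ is a triple
  $(u,v,w)$ of maps with matching end-points, and $(u,v,w)$ match exactly when
  $(u,vg,w)$ do.
\end{para}

\begin{para}{Definition.}
  (\cite[\S3]{GKT}.)  A functor $X:\simp\op\to\Grpd$ is a \emph{decomposition
  space} if it turns each of these pushout squares into a pullback.
\end{para}

\begin{lemma}\label{lem:product}
  Let $X$ be a decomposition space, and let $g_i:[n_i]\to[m_i]$, $1\leq i\leq k$,
  be active maps.  Then the square
  \[
  \xymatrix{
    X_{m_1+\dots+m_k}\ar[r]\ar[d]_{(g_1\vee\dots\vee g_k)^*}
      & \prod_i X_{m_i}\ar[d]^{\prod_i g_i^*}\\
    X_{n_1+\dots+n_k}\ar[r] & \prod_i X_{n_i},
  }
  \]
  whose rows are induced by the inclusions of the summands, is a pullback.
\end{lemma}

\begin{proof}
  Such squares compose vertically, so we may assume that all the maps but one, say
  $g_r$, are identities.  Projection to the $r$th factor then exhibits the
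  right-hand map as a pullback of $g_r^*$.  Pasting this pullback onto the given
  square yields one of the squares in the definition of decomposition space, and
  the pasting law applies.
\end{proof}

\section{The simplicial $\infty$-category of decorations}\label{sec:decor}

In this section $X$ is any simplicial space.

\begin{para}{Presheaves over $X$.}\label{strict}
  Let $\simp_{/[n]}$ be the ordinary category of maps $\alpha:[k]\to[n]$.  We
  regard $X$ as a presheaf on it through the forgetful functor to $\simp$, so
  that $X(\alpha)=X_k$, and form the slice $\PP(\simp_{/[n]})_{/X}$.
  Postcomposition with $\varphi:[m]\to[n]$ is a functor
  $\simp_{/[m]}\to\simp_{/[n]}$ commuting with the forgetful functors.
  Restriction along it therefore takes $X$ to $X$ on the nose, and defines
  \[
    \varphi^*:\PP(\simp_{/[n]})_{/X}\longrightarrow\PP(\simp_{/[m]})_{/X},
    \qquad (\varphi^*A)(\alpha)=A(\varphi\alpha).
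  \]
  We have $(\varphi\psi)^*=\psi^*\varphi^*$ and $\id^*=\id$, as equalities of maps
  of quasi-categories.
\end{para}

\begin{para}{Definition.}\label{def:decor}
  An object $A\to X$ of $\PP(\simp_{/[n]})_{/X}$ is an \emph{$n$-decoration} if it
  satisfies the following conditions for every $\alpha:[k]\to[n]$.
  \begin{enumerate}
    \item[(D1)] For each active $g:[j]\to[k]$, the map $A(\alpha)\to A(\alpha g)$
    is an equivalence.
    \item[(D2)] The square
    \[
    \xymatrix{
      A(\alpha)\ar[r]\ar[d] & \prod_{i=1}^k A(\alpha\rho_i)\ar[d]\\
      X_k\ar[r]_-{p_k} & X_1^k
    }
    \]
    is a pullback.  (For $k=0$ this says that $A(\alpha)\to X_0$ is an
    equivalence.)
  \end{enumerate}
  Let $\MM_n$ be the full subcategory of $n$-decorations.
\end{para}

\begin{lemma}\label{lem:simplicial}
  The functors $\varphi^*$ make $[n]\mapsto\MM_n$ a simplicial $\infty$-category.
\end{lemma}

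\begin{proof}
  The conditions on $\varphi^*A$ at $\alpha$ are the conditions on $A$ at
  $\varphi\alpha$.
\end{proof}

\begin{para}{Running example: the coalgebra of graphs.}\label{ex:graphs}
  The structures $F_1,\dots,F_n$ of \ref{ex:intro} define an $n$-decoration of
  $\mathbf G$.  Here $A(\alpha)$ is the groupoid of graphs coloured by the
  integers $\alpha(0)<j\leq\alpha(k)$, with an $F_j$-structure on colour $j$.  The
  map to $\mathbf G_k$ puts the colours $\alpha(i-1)<j\leq\alpha(i)$ into block
  $i$.  Condition (D1) holds because $A(\alpha)$ depends only on the end-points of
  $\alpha$, and (D2) says that the blocks are decorated independently.  For $n=3$,
  the equivalences $A(0,2,3)\to A(0,3)\leftarrow A(0,1,3)$ constitute the
  associator $(F_1*F_2)*F_3\simeq F_1*(F_2*F_3)$.
\end{para}

\begin{para}{Remark.}\label{rem:culf}
  An object of $\PP(\simp_{/[n]})_{/X}$ can be viewed as a simplicial space $A$
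  over $X\times\Delta[n]$.  In the terminology of \cite{Godicke,HKS}, (D1) says
  that $A\to\Delta[n]$ is culf, and (D2) that $A\to X\times\Delta[n]$ is ikeo.  We
  shall not need this translation.
\end{para}

\section{Proof of strong homotopy coassociativity}\label{sec:proof}

From now on $X$ is a decomposition space.  The hypothesis enters only through the
next lemma.

\begin{lemma}\label{lem:inert}
  If $A\to X$ satisfies {\rm(D1)}, and satisfies {\rm(D2)} at all inert maps, then
  it is a decoration.
\end{lemma}

\begin{proof}
  Factor a given $\alpha:[k]\to[n]$ as $\beta g$, with $g:[k]\to[m]$ active and
  $\beta$ inert.  Write $g=g_1\vee\dots\vee g_k$ with $g_i:[1]\to[m_i]$ active,
  and let $f_i:[m_i]\to[m]$ be the inclusion of the $i$th summand, so that
  $\alpha\rho_i=\beta f_ig_i$.  Consider the diagrams
  \[
  \xymatrix@C=1.3pc{
    A(\beta)\ar[r]\ar[d]\ar@{}[dr]|{(1)}
      & \prod_i A(\beta f_i)\ar[r]\ar[d]\ar@{}[dr]|{(2)}
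      & \prod_{j=1}^m A(\beta\rho_j)\ar[d]\\
    X_m\ar[r]\ar[d]_{g^*}\ar@{}[dr]|{(3)}
      & \prod_i X_{m_i}\ar[r]\ar[d]^{\prod g_i^*} & X_1^m\\
    X_k\ar[r] & X_1^k
  }
  \qquad
  \xymatrix@C=1.3pc{
    A(\beta)\ar[r]\ar[d]_{g^*}\ar@{}[dr]|{(4)}
      & \prod_i A(\beta f_i)\ar[d]^{\prod g_i^*}\\
    A(\alpha)\ar[r]\ar[d]\ar@{}[dr]|{(5)} & \prod_i A(\alpha\rho_i)\ar[d]\\
    X_k\ar[r] & X_1^k .
  }
  \]
  Each principal edge of $[m]$ lies in exactly one summand.  Thus (2) is the
  product of the squares (D2) at the inert maps $\beta f_i$, and (1)+(2) is the
  square (D2) at the inert map $\beta$.  Hence (1) is a pullback.  So is (3), by
  Lemma~\ref{lem:product}, and therefore so is (1)+(3).  By naturality of
  $A\to X$, this rectangle is equivalent to (4)+(5).  The vertical maps in (4) are
  equivalences by (D1), so (5) is a pullback.  This is (D2) at $\alpha$.
\end{proof}

\begin{prop}\label{prop:segal}
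  For every $n\geq0$, evaluation at the principal edges is an equivalence
  \[
    e_n:\MM_n\longrightarrow(\Grpd_{/X_1})^n,\qquad
    A\longmapsto\big(A(\rho_1),\dots,A(\rho_n)\big).
  \]
\end{prop}

\begin{proof}
  Let $I_n\subset\simp_{/[n]}$ be the full subcategory of inert maps, that is, the
  poset of nonempty intervals in $[n]$.  We restrict in two steps,
  \[
    \PP(\simp_{/[n]})_{/X}\longrightarrow\PP(I_n)_{/X}
    \longrightarrow(\Grpd_{/X_1})^n .
  \]

  \emph{From simplices to intervals.}  A map $\alpha:[k]\to[n]$ factors through an
  interval, necessarily uniquely, just when that interval contains
  $h(\alpha)=[\alpha(0),\alpha(k)]$.  So $h$ is left adjoint to the inclusion of
  $I_n$, and is the identity on $I_n$.  Consequently, restriction of presheaves to
  $I_n$ has the fully faithful left adjoint $B\mapsto B\circ h$.  The counit has
  components $A(h\alpha)\to A(\alpha)$, induced by the active maps
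  $\alpha\to h\alpha$, so it is invertible if $A$ satisfies (D1).  The converse
  holds because $h$ sends active maps to identities.  By Lemma~\ref{lem:slice}(1),
  the first restriction is an equivalence from the objects satisfying (D1) to
  $\PP(I_n)_{/X}$.  By Lemma~\ref{lem:inert}, it identifies $\MM_n$ with the full
  subcategory of those $B\to X$ that satisfy (D2) at every interval.

  \emph{From intervals to edges.}  The principal edges form a discrete full
  subcategory of $I_n$.  Restriction $U:\PP(I_n)\to\Grpd^n$ to this subcategory
  has a fully faithful right adjoint, the right Kan extension
  \[
    R(F_1,\dots,F_n):\ [a,b]\longmapsto\prod_{a<i\leq b}F_i .
  \]
  The map $B\to X\times_{RUX}RUB$ is invertible at an interval exactly when (D2)
  holds there.  By Lemma~\ref{lem:slice}(2), the second restriction is therefore
  an equivalence from the full subcategory just found to $(\Grpd_{/X_1})^n$.
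\end{proof}

It remains to read off the structure maps.

\begin{theorem}[G\'alvez-Carrillo--Kock--Tonks]\label{thm:main}
  If $X$ is a decomposition space, the spans \eqref{eq:spans} define the
  comultiplication and counit of a strong homotopy comonoid structure on
  $\Grpd_{/X_1}$ in $\LIN$.  For every $n\geq0$, its $n$-ary comultiplication is
  defined by the span $X_1\leftarrow X_n\to X_1^n$ of \eqref{eq:kspan}.
\end{theorem}

\begin{proof}
  The Segal map $\MM_n\to\MM_1^{\,n}$ followed by $e_1^n$ is $e_n$, so it is an
  equivalence by Proposition~\ref{prop:segal}.  Identify $\MM_1$ with
  $\Grpd_{/X_1}$ by means of $e_1$.  The $n$-ary product sends
  $(F_1,\dots,F_n)=e_n(A)$ to $e_1(\lambda^*A)$, which is the left-hand column of
  the diagram
  \[
  \xymatrix{
    A(\lambda)\ar[d] & A(\id_{[n]})\ar[l]_{\simeq}\ar[r]\ar[d]
      & F_1\times\dots\times F_n\ar[d]\\
    X_1 & X_n\ar[l]^{\ell_n}\ar[r]_{p_n} & X_1^n .
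  }
  \]
  The diagram is natural in $A$, the marked map is an equivalence by (D1), and the
  right-hand square is a pullback by (D2).  So the product is
  $(\ell_n)_!\,p_n^*(F_1\times\dots\times F_n)$, which is linear in each variable.
  By \ref{monoids}, $\MM$ makes $\Grpd_{/X_1}$ a strong homotopy monoid in $\LIN$,
  with $n$-ary product defined by the span $X_1^n\leftarrow X_n\to X_1$.  Its
  linear dual (\ref{duality}) is the required comonoid.
\end{proof}

\begin{para}{Remark.}
  The construction of $\MM$ and the proof of the Segal condition use only finite
  limits in $\Grpd$.  The same argument therefore gives a convolution monoidal
  structure on $\CC_{/X_1}$ whenever $\CC$ is an $\infty$-category with finite
  limits and $X:\simp\op\to\CC$ satisfies the decomposition-space axiom.
\end{para}

\end{document}
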